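\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
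\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}

\title{Sampling representations for invariant arrays\\ over free homogeneous structures and Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the random arrays indexed by a countable homogeneous structure whose law is invariant under automorphisms, when the structure has free amalgamation or is a countable Urysohn space. Every such array arises by attaching independent uniform variables to finite sets and applying a rule that sees only the isomorphism type of the tuple being labelled. This form of the Aldous--Hoover theorem was obtained by Crane and Towsner and by Ackerman under disjoint $n$--amalgamation for all $n$, a hypothesis that fails for the generic triangle--free graph and for metric spaces. As an application, we answer the unique ergodicity question of Angel, Kechris and Lyons positively for all reducts of generically ordered, transitive, $\omega$--categorical free homogeneous structures.
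\end{abstract}

\section{Introduction}

An exchangeable array is a family of random variables, indexed by tuples from a countable set, whose law does not change when the set is permuted. Here the index set carries a structure, such as a graph or a metric, and we only ask for invariance under the permutations that preserve it. Our aim is to describe all such arrays.

Structures are relational, languages are countable, and substructures are induced. We write $C|A$ for the substructure of $C$ on a set $A$, and $[n]=\{1,\ldots,n\}$. A countably infinite structure $M$ is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. Its \emph{age} $\cK$ is the class of finite structures that embed into it. We write $\cK_I$ for the countable set of members of $\cK$ with point set $I$, and $\cK_n=\cK_{[n]}$.

\begin{definition}
A finite structure is \emph{irreducible} if any two distinct points occur together in a tuple of some relation. A homogeneous structure is \emph{free homogeneous} if its age contains every finite structure whose irreducible substructures all lie in the age. Equivalently, the age has free amalgamation.
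\end{definition}

The generic $K_m$--free graphs, the generic tetrahedron--free $3$--hypergraph and Henson's continuum many directed graphs are free homogeneous. By a \emph{Urysohn space} we mean the homogeneous structure whose age consists of all finite metric spaces with non--zero distances in $\Delta$, where $\Delta$ is one of $\QQ_{>0}$, $\QQ\cap(0,1]$, $\NN$ or $[m]$. For $M$ in either family, the linearly ordered members of $\cK$ form the age of a homogeneous expansion $(M,<)$, the \emph{generic ordering} of $M$.

\begin{definition}
Let $N$ be homogeneous. An \emph{array} over $N$ is a family $X=(X_a)_a$ of random elements of a standard Borel space $S$, indexed by the finite tuples $a$ of distinct points of $N$. It is \emph{invariant} if $(X_{ga})_a$ has the law of $(X_a)_a$ for every $g\in\Aut(N)$. It is \emph{extremal} if its law is an extreme point of the set of invariant laws.
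\end{definition}

The \emph{type} $\tp(a)$ of $a=(a_1,\ldots,a_k)$ is the structure on $[k]$ that makes $j\mapsto a_j$ an embedding into $N$. The following arrays are clearly invariant.

\begin{construction}\label{con:sampling}
For each $k\geq0$ and each type $\tau$ of a $k$--tuple, fix a Borel function $f_\tau:[0,1]^{2^{[k]}}\to S$.
\begin{enumerate}
\item Sample independent uniform random variables $U_A$ on $[0,1]$, one for each finite $A\subset N$, including $A=\emptyset$.
\item For $a=(a_1,\ldots,a_k)$ set
\[
X_a=f_{\tp(a)}\big((U_{\{a_j:j\in J\}})_{J\subseteq[k]}\big).
\]
\end{enumerate}
\end{construction}

Our main theorem says that there are no others.

\begin{theorem}[Classification]\label{thm:main}
Let $M$ be a free homogeneous structure or a Urysohn space, and let $N$ be $M$ or $(M,<)$. Every invariant array over $N$ has the law of an array from Construction \ref{con:sampling}. It is extremal if and only if the functions $f_\tau$ can be chosen not to depend on the coordinate $U_\emptyset$.
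\end{theorem}

For a set without structure this is the theorem of Aldous \cite{Ald} and Hoover \cite{Hoo}. For $(\QQ,<)$ it is Kallenberg's theorem on contractable arrays \cite{Kal}, which we use. Crane and Towsner \cite{CT} and Ackerman \cite{Ack} proved the representation when the age has \emph{disjoint $n$--amalgamation for all $n$}, meaning that compatible members of $\cK$ on the proper subsets of $[n]$ always extend to a member of $\cK_n$. Without this hypothesis, \cite{CT} gives a weaker representation in which the rule for $X_a$ may inspect a whole initial segment of an enumeration of $M$. To our knowledge it has remained open whether local rules suffice even for the generic triangle--free graph.

Two kinds of partial result were available. For arrays indexed by single points, Jahel and Tsankov \cite{JT} proved a de Finetti theorem for $\omega$--categorical structures with no algebraicity and weak elimination of imaginaries, and Barritault, Jahel and Joseph \cite{BJJ} treated Urysohn spaces. For arrays of lower arity than the relations of $M$, Braunfeld, Jahel and Marimon \cite{BJM} proved exchangeability under a combinatorial hypothesis, which holds for example for finitely bounded free homogeneous $3$--hypergraphs. Theorem \ref{thm:main} has no restriction on arities, on the language or on the number of forbidden structures. In particular it gives the following.

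\begin{cor}\label{cor:exch}
Let $M$ be a free homogeneous structure or a Urysohn space. If $\Aut(M)$ is transitive on $k$--tuples of distinct points, then the entries of an invariant array over $M$ that are indexed by tuples of length at most $k$ form an exchangeable array.
\end{cor}

The theorem also describes all measure--preserving actions. We give $\Aut(N)$ the topology of pointwise convergence. An action is a continuous homomorphism into the automorphism group of a standard probability space, and factors are understood on the level of measure algebras.

\begin{cor}\label{cor:actions}
For $N$ as in Theorem \ref{thm:main}, every measure--preserving action of $\Aut(N)$ is a factor of its action on the independent family $(U_A)_A$.
\end{cor}

\begin{example}
Let $M$ be the generic triangle--free graph. Three edges on the pairs of $[3]$ cannot be amalgamated, so the local representation of \cite{Ack,CT} does not apply. By Theorem \ref{thm:main}, an invariant array indexed by pairs has the form
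\[
X_{(a,b)}=f_{e(a,b)}(U_\emptyset,U_{\{a\}},U_{\{b\}},U_{\{a,b\}}),
\]
where $e(a,b)\in\{0,1\}$ records adjacency. The formula makes sense on every graph. Hence the array is the restriction of an invariant array over the Rado graph, although the original law says nothing about triangles. Over a Urysohn space the same formula holds with $d(a,b)$ in place of $e(a,b)$.
\end{example}

\begin{example}\label{ex:twograph}
Some hypothesis on $M$ is needed, as the following well--known example shows. The triples that span an odd number of edges of the Rado graph form a homogeneous hypergraph, the generic two--graph. Its age has strong amalgamation and its automorphism group is $2$--transitive. Choose a set of vertices by fair coin flips, and exchange edges and non--edges of the Rado graph between this set and its complement. The resulting random graph is invariant over the two--graph. It is not exchangeable, since the parity of each triple is prescribed.
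\end{example}

\begin{remark}
Our strategy has a parallel in Geldbach's classification of tree growth chains with uniform backward dynamics \cite{Gel}, which builds on Evans, Gr\"ubel and Wakolbinger \cite{EGW}. There a family of laws that is consistent under deletion is encoded in a single exchangeable object, and a sampling representation is read off from that object. Unwanted dependences are removed by comparing a sampled point with a fresh copy of it.

An invariant array is also a family of laws that is consistent under deletion, one for each member of $\cK$. However, random relabelling does not turn it into an exchangeable object. For instance, no exchangeable random graph is almost surely the generic triangle--free graph. We instead build one array that carries, on each finite set of integers, a label for \emph{every} structure that could be placed on that set. The existence of this coupling is the new step, and Lemma \ref{lem:copies} is analogous to the comparison with fresh copies. No theorem of \cite{Gel} is used.
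\end{remark}

Our second result concerns topological dynamics. A \emph{flow} of a topological group $G$ is a continuous action on a non--empty compact Hausdorff space. It is \emph{minimal} if all orbits are dense. The group is \emph{amenable} if each flow has an invariant probability measure, and \emph{uniquely ergodic} if each minimal flow has exactly one. Angel, Kechris and Lyons \cite{AKL} asked whether amenable Polish groups with a metrisable universal minimal flow are uniquely ergodic.

\begin{theorem}\label{thm:ue}
Let $M$ be a free homogeneous structure or a Urysohn space such that $|\cK_1|=1$ and every $\cK_n$ is finite. Then every amenable closed subgroup $G$ of $\Sym(M)$ that contains $\Aut(M,<)$ is uniquely ergodic.
\end{theorem}

\begin{remark}
The closed groups containing $\Aut(M,<)$ are the automorphism groups of the reducts of $(M,<)$. Their universal minimal flows are metrisable, see Lemma \ref{lem:universal}. The case $G=\Aut(M)$, where this flow is the space of linear orders, follows from \cite{AKL,JT}. Further individual groups are treated in \cite{Jah}. In general the flow is not a space of orders on $M$. For the two--graph of Example \ref{ex:twograph}, for instance, it also records a graph. Our proof needs no classification of the reducts or of their flows. We make no claim about groups outside this class.
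\end{remark}

Section \ref{sec:background} introduces partite classes and the notion of descent, which is the coupling that we construct by induction. Section \ref{sec:class} proves Theorem \ref{thm:main} and its corollaries, and Section \ref{sec:ue} proves Theorem \ref{thm:ue}. Section \ref{sec:appendix} derives an auxiliary statement from known extension theorems for partial automorphisms.

\section{Partite classes and labellings}\label{sec:background}

Fix a finite set $P$ of \emph{positions}. A \emph{partite structure} is a structure in which every point has a position. Embeddings and partial automorphisms are required to preserve positions. A \emph{face} is a set of points with distinct positions; the empty set is a face. A \emph{class} is a non--empty family of finite partite structures in a finite language that is closed under isomorphisms and substructures.

\begin{definition}
A \emph{labelling} $X$ of a class $\cT$, with values in a compact metric space, specifies for each $C\in\cT$ the law of a family $(X_A)_A$ indexed by the faces of $C$. We call this the law of $X$ \emph{on} $C$. We require that for every embedding $C\to C'$ the law on $C'$ pulls back to the law on $C$.
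\end{definition}

By Kolmogorov's extension theorem, a labelling also has a law on each countable structure whose finite substructures lie in $\cT$. This law is invariant under automorphisms.

A \emph{projection} $\pi:\cS\to\cT$ between classes assigns to each $D\in\cS$ a structure $\pi D\in\cT$ with the same points and positions, in such a way that every embedding $D\to D'$ is also an embedding $\pi D\to\pi D'$. A \emph{lift} of a face $A$ of $C\in\cT$ is a structure $D\in\cS$ on $A$ with $\pi D=C|A$. A face can have several lifts, or none.

\begin{definition}[Descent]\label{def:descent}
Let $\pi:\cS\to\cT$ be a projection and let $Y$ be a labelling of $\cT$. An \emph{extension} of $Y$ is a labelling $(Y,X)$ of $\cS$ whose first component has, on each $D\in\cS$, the law of $Y$ on $\pi D$.

A \emph{descent} of $(Y,X)$ on $C\in\cT$ consists of labels $(Y_A)_A$ with the law of $Y$ on $C$, together with one random variable $Z^D$ for each lift $D$ of each face of $C$. We require that for every lift $D$ of a face $A$,
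\begin{equation}\label{eq:descent}
\big(Y_B,Z^{D|B}\big)_{B\subseteq A}\quad\text{has the law of $(Y,X)$ on $D$.}
\end{equation}
The extension \emph{descends} along $\pi$ if it has a descent on every $C\in\cT$. If $Y$ is constant, we simply say that the labelling $X$ descends.
\end{definition}

The point of \eqref{eq:descent} is that two lifts which agree on $B$ must use the same random variable on $B$.

Descents on different structures need not be consistent with each other. We restore consistency by averaging. Call $\cT$ a \emph{Hrushovski class} if any two members embed into a common member, and each $C\in\cT$ is a substructure of some $C'\in\cT$ such that all partial automorphisms of $C$ extend to automorphisms of $C'$. The next lemma is the usual argument that this property implies amenability, see \cite{KR}.

\begin{lemma}\label{lem:average}
Let $\cT$ be a Hrushovski class and let $S$ be a compact metric space. For each $C\in\cT$ let $Q_C$ be a non--empty, weakly closed, convex set of laws of $S$--valued labels on the faces of $C$. Suppose that every embedding $C\to C'$ pulls $Q_{C'}$ back into $Q_C$. Then there is a labelling of $\cT$ whose law on $C$ lies in $Q_C$ for every $C$.
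\end{lemma}

\begin{proof}
Enumerate $\cT$ up to isomorphism. Choose $C_n\in\cT$ containing copies of the first $n$ members, and $C_n'\supseteq C_n$ as in the definition. Averaging an element of $Q_{C_n'}$ over $\Aut(C_n')$ gives an invariant law $\nu_n\in Q_{C_n'}$.

Any two embeddings of a structure $C$ into $C_n$ differ by an automorphism of $C_n'$. They therefore pull $\nu_n$ back to the same law $\nu_{n,C}\in Q_C$. For fixed $n$ these laws are consistent under embeddings. By compactness and a diagonal argument, they converge for all $C$ along a subsequence. The limits form the required labelling.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $\pi_1:\cS\to\cS'$ and $\pi_2:\cS'\to\cT$ be projections, where $\cS'$ is a Hrushovski class. If all extensions descend along $\pi_1$ and along $\pi_2$, then all extensions descend along $\pi_2\pi_1$. The same holds if only constant $Y$ are considered throughout.
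\end{lemma}

\begin{proof}
Let $(Y,X)$ be an extension to $\cS$ of a labelling $Y$ of $\cT$. View $Y$ as a labelling of $\cS'$ through $\pi_2$. In a descent along $\pi_1$, collect the variables $Z^D$ for the lifts $D$ of a face $A$ into one label $Z_A$. Up to isomorphism there are finitely many possible lifts, and distinct lifts of a face are not isomorphic. So $Z_A$ can be taken in a fixed finite power of the space of labels, with unused coordinates set to a constant.

The laws of descents on $C\in\cS'$ are defined by prescribing marginals. They therefore satisfy the assumptions of Lemma \ref{lem:average}, and we obtain a labelling $(Y,Z)$ of $\cS'$ that is a descent on every member of $\cS'$. This labelling is an extension of $Y$.

Given $C\in\cT$, let $(Y,W)$ be a descent of $(Y,Z)$ on $C$ along $\pi_2$. To a lift $D\in\cS$ of a face of $C$ assign the $D$--coordinate of $W^{\pi_1D}$. Applying \eqref{eq:descent} first to $\pi_1D$ and then to $D$ shows that this is a descent of $(Y,X)$.
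\end{proof}

We need two kinds of classes. For the first, fix a finite set $\Lambda_I$ of \emph{colours} for each non--empty $I\subseteq P$. If $|I|\geq2$, one of them is called \emph{blank}. A \emph{coloured structure} is a set of points with positions in which each non--empty face with position set $I$ has a colour from $\Lambda_I$. We regard it as a relational structure with one relation for each non--blank colour. Thus a face is irreducible if any two of its points lie in a non--blank subface, and every irreducible substructure is a face.

\begin{definition}
A class of coloured structures is \emph{free} if it contains every finite coloured structure whose irreducible faces all belong to it. A \emph{recolouring} is a projection between free classes that is given by maps between the colour sets, one for each $I$, which send blank to blank.
\end{definition}

We write $\cO$ for the free class with one colour for each $I$. Its members are just finite sets with positions.

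\begin{definition}
Fix $m\geq1$. Let $\ell:P^2\to[m]$ be symmetric with $\max\ell\leq\min\ell+1$. The class $\cM_\ell$ consists of the finite partite metric spaces in which the distance between distinct points in positions $i$ and $j$ is an integer in $[\ell(i,j),m]$. We write $\cM$ if $\ell\equiv1$.
\end{definition}

\begin{prop}\label{prop:hrushovski}
Free classes and the classes $\cM_\ell$ are Hrushovski classes.
\end{prop}

The proof is in Section \ref{sec:appendix}. We close this section with the probabilistic input to both descent arguments.

\begin{lemma}\label{lem:copies}
Let $(\eta_k)_{k\in\ZZ}$ be exchangeable and let $W$ be a random element on the same probability space. Suppose that the law of $(\eta_k,W)$ is the same for all $k\leq0$, and also the same for all $k\geq1$. Then these two laws coincide.
\end{lemma}

\begin{proof}
Let $g,h$ be measurable and bounded by $1$, and put $\Sigma_n=\frac1n\sum_{k=1}^n\big(g(\eta_k)-g(\eta_{1-k})\big)$. By exchangeability,
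\[
\EE[\Sigma_n^2]=\tfrac2n\big(\EE[g(\eta_1)^2]-\EE[g(\eta_1)g(\eta_2)]\big)\leq\tfrac4n .
\]
Hence $\EE[g(\eta_1)h(W)]-\EE[g(\eta_0)h(W)]=\EE[\Sigma_nh(W)]\to0$.
\end{proof}

\section{Classification}\label{sec:class}

Theorem \ref{thm:main} rests on two propositions, which we prove in Sections \ref{sec:free} and \ref{sec:metric}.

\begin{prop}\label{prop:free}
Every extension descends along every recolouring of free classes.
\end{prop}

\begin{prop}\label{prop:metric}
Every labelling of $\cM$ descends along the projection $\cM\to\cO$ that forgets the metric.
\end{prop}

We will only apply Proposition \ref{prop:free} with target $\cO$ and constant $Y$. The general statement is what makes the induction work. We also use the following result.

\begin{theorem}[Kallenberg {\cite[Theorem 7.15]{Kal}}]\label{thm:kallenberg}
Let $(Z_I)_I$ be random elements of a standard Borel space, indexed by the finite subsets of $\NN$. Suppose that the family is \emph{contractable}, that is, $(Z_{e(I)})_I$ has the law of $(Z_I)_I$ for every strictly increasing $e:\NN\to\NN$. Then there are Borel functions $F_k$ such that
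\[
(Z_I)_I\overset{d}{=}\big(F_{|I|}((U_J)_{J\subseteq I})\big)_I .
\]
Here the $U_J$ are independent and uniform on $[0,1]$, and $I$ is identified with $[|I|]$ by the increasing bijection.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $N=(M,<)$. For finite $A\subset M$, collect the entries $X_a$ for all enumerations $a$ of $A$ into one label $X_A$, listing the enumerations in lexicographic order. After a Borel embedding we may assume that $X_A\in[0,1]$. For finite $I\subset\NN$ and $\tau\in\cK_I$, let $\mu_\tau$ be the law of $(X_{e(J)})_{J\subseteq I}$, where $e$ is an increasing embedding of $\tau$ into $(M,<)$. By homogeneity and invariance, $\mu_\tau$ does not depend on $e$.

\medskip
\emph{Step 1: coupling finitely many structures.} Let $\cF\subseteq\cK_n$ be finite and non--empty. We claim that there are random variables $Z^\sigma$, one for each structure $\sigma$ of the form $\tau|J$ with $\tau\in\cF$ and $J\subseteq[n]$, such that
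\begin{equation}\label{eq:coupling}
(Z^{\tau|J})_J\ \text{ has law }\mu_\tau
\end{equation}
for all $\tau\in\cF$. Take $P=[n]$. We first define a class $\cS$.

Suppose that $M$ is free homogeneous. For $\tau\in\cF$ and non--empty $I\subseteq[n]$, define the colour of $I$ in $\tau$ to be the set of relational statements $R(i_1,\ldots,i_r)$ that hold in $\tau$ and satisfy $\{i_1,\ldots,i_r\}=I$. Let $\Lambda_I$ consist of these colours and, if $|I|\geq2$, of the empty set as the blank colour. A coloured structure then defines a structure in the language of $M$: on each face we impose the statements in its colour, substituting points for their positions. The two structures have the same irreducible subsets. Hence the coloured structures that define members of $\cK$ form a free class $\cS$.

Suppose that $M$ is a Urysohn space. Choose $\delta\in\Delta$ such that all distances in $\cF$ are integer multiples of $\delta$, and let $m\delta$ be the largest of them, with $m=1$ if $n\leq1$. Then $\{\delta,\ldots,m\delta\}\subseteq\Delta$. We measure distances in units of $\delta$ and take $\cS=\cM$.

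In both cases we label $D\in\cS$ as follows. Order its points by position, and order the points in each position uniformly at random and independently. Embed the resulting ordered structure into $(M,<)$ and read off $X$ on the faces. A uniform order restricts to a uniform order, so this is a labelling of $\cS$. Each $\tau\in\cF$ is a member of $\cS$ in which the point $i$ has position $i$, and the law on $\tau$ is $\mu_\tau$.

By Proposition \ref{prop:free} or \ref{prop:metric}, the labelling has a descent on $[n]\in\cO$. Every $\tau\in\cF$ is a lift of the face $[n]$, so \eqref{eq:descent} is \eqref{eq:coupling}.

\medskip
\emph{Step 2: a contractable array.} Consider laws of families $(Z^\sigma)_\sigma$ in $[0,1]$, indexed by all $\sigma\in\cK_I$ and all finite $I\subset\NN$. They form a weakly compact set, and \eqref{eq:coupling} is a closed condition for each $\tau$. Finitely many structures $\tau$ can always be extended to members of a common $\cK_n$. By Step 1 and compactness, there is therefore a family that satisfies \eqref{eq:coupling} for all $I$ and all $\tau\in\cK_I$.

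Put $Z_I=(Z^\sigma)_{\sigma\in\cK_I}$, identifying $\cK_I$ with $\cK_{|I|}$ by the increasing bijection. Let $\nu_I$ be the law of $(Z_J)_{J\subseteq I}$, reindexed in the same way. For fixed $|I|$ these laws lie in a compact metric space. By the infinite Ramsey theorem and a diagonal argument, there is an infinite set $L\subseteq\NN$ such that, for every $k$, $\nu_I$ converges to a limit $\nu_k$ as $\min I\to\infty$ through $k$--subsets $I$ of $L$.

The marginal of $\nu_k$ on any $j$--subset of $[k]$ is $\nu_j$. So the $\nu_k$ define a contractable family, and it still satisfies \eqref{eq:coupling}. Apply Theorem \ref{thm:kallenberg} to it, and let $F^\sigma$ be the $\sigma$--coordinate of $F_k$ for $\sigma\in\cK_k$. Label each finite $A\subset M$ by $F^{\sigma}((U_B)_{B\subseteq A})$, where $\sigma$ is the type of the increasing enumeration of $A$. By \eqref{eq:coupling}, these labels have the law of $(X_A)_A$ on every finite part of $M$, and hence on $M$. Decoding the labels gives the functions $f_\tau$.

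\medskip
\emph{Step 3: removing the order.} Now let $X$ be invariant over $M$. It is then invariant over $(M,<)$, so Steps 1 and 2 give functions indexed by ordered types. Let $\prec$ be any linear order on $M$. Every finite part of $(M,\prec)$ embeds into $(M,<)$, and the embedding extends to an automorphism of $M$. Hence the same functions, applied with types computed in $(M,\prec)$, also produce the law of $X$.

Split each $U_{\{v\}}$ into two independent uniform variables. Use the first ones to define $\prec$, and the second ones as arguments of the functions. The type of $a$ in $(M,\prec)$ is determined by its type in $M$ and the variables $U_{\{a_j\}}$. We have thus obtained Construction \ref{con:sampling} over $M$.

\medskip
\emph{Step 4: extremality.} Conditioning on $U_\emptyset=u$ writes the law $\rho$ of $X$ as an average of invariant laws $\rho_u$. If $\rho$ is extremal, then $\rho_u=\rho$ for almost every $u$, and we may fix such a value.

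Conversely, suppose that $U_\emptyset$ is not used. Let $E$ be an event that depends on the entries in a finite set. This set has infinitely many disjoint images under $\Aut(N)$, and the corresponding translates of $E$ are independent. Their limiting frequency is therefore $\rho$--almost surely $\rho(E)$. Any invariant law $\rho'\ll\rho$ then satisfies $\rho'(E)=\rho(E)$, so $\rho$ is extremal.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:exch} and \ref{cor:actions}]
Under the assumption of Corollary \ref{cor:exch} there is only one type of each length at most $k$. The corresponding entries in Construction \ref{con:sampling} are therefore exchangeable.

For Corollary \ref{cor:actions}, consider the induced representation on $L^2$. Given $\varphi\in L^2$ and $\varepsilon>0$, the pointwise stabiliser of some tuple moves $\varphi$ by at most $\varepsilon$. The element of least norm in the closed convex hull of this orbit is fixed by the stabiliser and lies within $\varepsilon$ of $\varphi$. So there is a dense sequence $(\varphi_n)_n$ such that $\varphi_n$ is fixed by the stabiliser of a tuple $a^n$.

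Set $X_{ga^n}(n)=g\varphi_n$, and $X_a(n)=0$ if $a$ is not in the orbit of $a^n$. This array is equivariant and generates the measure algebra. Thus the action is isomorphic to the action on the law of $X$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Descent for free classes}\label{sec:free}

We treat one position at a time. For $i\in P$, call a recolouring $\pi:\cS\to\cT$ \emph{$i$--elementary} if the two classes have the same members without points in position $i$, and $\pi$ is the identity on these members. The first task is to construct the labels away from position $i$ so that they fit all lifts at that position simultaneously.

\begin{lemma}\label{lem:away}
Let $\pi:\cS\to\cT$ be $i$--elementary and let $(Y,X)$ be an extension of a labelling $Y$ of $\cT$. There is a labelling $(Y,X^\circ)$ of $\cT$ with first component $Y$, where $X^\circ$ is only used on faces avoiding position $i$, with the following property.
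\begin{itemize}
\item[$(*)$] If $D\in\cS$ has at most one point in position $i$, then the law of $(Y,X^\circ)$ on $\pi D$ is the law of $(Y,X)$ on $D$, with $X$ restricted to the faces avoiding position $i$.
\end{itemize}
\end{lemma}

\begin{proof}
For $C\in\cT$, let $Q_C$ be the set of laws of labels $(Y,X^\circ)$ on $C$ that have the given $Y$--marginal and satisfy $(*)$ whenever $\pi D$ is a substructure of $C$. These sets are closed, convex and stable under pulling back. By Lemma \ref{lem:average} and Proposition \ref{prop:hrushovski}, it suffices to show that $Q_C\neq\emptyset$.

Let $V$ be the set of points of $C$ in position $i$, and let $R$ be the substructure on the other points. Since $\pi$ is elementary, $R\in\cS$. Let $\mathcal D$ be the finite set of all $D\in\cS$ such that $\pi D$ is a substructure of $C$ with exactly one point in $V$. Write $a^D$ for this point and $R_D\subseteq R$ for the rest of $D$.

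We build two countable structures.
\begin{enumerate}
\item The structure $R^+$ consists of $R$ and, for each $D\in\mathcal D$, of new points $a^D_1,a^D_2,\ldots$ in position $i$. A face $B\cup\{a_k^D\}$ has the colour of $B\cup\{a^D\}$ in $D$ if $B\subseteq R_D$, and is blank otherwise. Every irreducible face of $R^+$ lies in $R$ or in a copy of some $D$. Since $\cS$ is free, all finite substructures of $R^+$ are in $\cS$.
\item The structure $C^+$ consists of $\pi R^+$ and, for each $a\in V$, of points $a_0=a,a_{-1},a_{-2},\ldots$ in position $i$. A face $B\cup\{a_k\}$ with $B\subseteq R$ has the colour of $B\cup\{a\}$ in $C$. No face has two points in position $i$, so this specifies all colours. Every face lies in $\pi R^+$ or is a copy of a face of $C$. Hence all finite substructures of $C^+$ are in $\cT$.
\end{enumerate}
Sample $Y$ on $C^+$, and write $Y^+$ for its restriction to $\pi R^+$. Then sample $X$ on $R^+$ from its conditional law given $Y^+$, conditionally independently of the rest of $Y$. Since $(Y,X)$ is an extension, $(Y^+,X)$ has the law of $(Y,X)$ on $R^+$. We claim that $Y$ on $C$, together with the restriction $X^\circ$ of $X$ to $R$, has a law in $Q_C$. The $Y$--marginal is correct, and $(*)$ is clear for $D\subseteq R$.

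Fix $D\in\mathcal D$ and put $a=a^D$. The points $a_k$ are already defined for $k\leq0$. Set $a_k=a_k^D$ for $k\geq1$. Let $\eta_k$ be the family of $Y$--labels on the faces of $R_D\cup\{a_k\}$, and let $W$ be the family of $X$--labels on the faces of $R_D$. We check the assumptions of Lemma \ref{lem:copies}.
\begin{itemize}
\item Each $R_D\cup\{a_k\}$ is a copy of $\pi D$ in $C^+$. So every permutation of the points $a_k$, $k\in\ZZ$, is an automorphism of the substructure on $R_D\cup\{a_k:k\in\ZZ\}$. Hence $(\eta_k)_{k\in\ZZ}$ is exchangeable.
\item Every permutation of the points $a_k$, $k\leq0$, is an automorphism of $C^+$ that fixes $\pi R^+$ pointwise. So the law of $(\eta_k,Y^+)$ is the same for all $k\leq0$. By conditional independence, so is the law of $(\eta_k,W)$.
\item For $k\geq1$ the set $R_D\cup\{a_k\}$ is a copy of $D$ in $R^+$. So $(\eta_k,W)$ has the law required in $(*)$.
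\end{itemize}
By Lemma \ref{lem:copies}, $(\eta_0,W)$ also has this law, which is $(*)$ for $D$.
\end{proof}

The labels on faces through a point in position $i$ come from a problem with one position fewer. Let $\cS$ be free, and let $s$ be the colour of a one--point member of $\cS$ in position $i$. The \emph{link} $\cS^s$ consists of those $D\in\cS$ that have exactly one point $a$ in position $i$, this point having colour $s$. We regard such a $D$ as a coloured structure on $D\setminus\{a\}$ with positions $P\setminus\{i\}$. The colour of a face $B$ is the pair formed by the colours of $B$ and $B\cup\{a\}$ in $D$. For $|B|\geq2$ it is blank when both entries are.

If $A$ is an irreducible face of $D$, then $A\setminus\{a\}$ is irreducible in the link. It follows that $\cS^s$ is free. A recolouring $\pi:\cS\to\cT$ induces a recolouring $\cS^s\to\cT^{\pi s}$.

\begin{proof}[Proof of Proposition \ref{prop:free}]
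We use induction on $|P|$. If $P=\emptyset$, the only structure is empty and there is nothing to prove. Let $\pi:\cS\to\cT$ be a recolouring with $P\neq\emptyset$.

\medskip
\emph{Step 1: reduction to elementary recolourings.} For $E\subseteq P$, use the colours of $\cT$ on position sets that meet $E$, and the colours of $\cS$ on the others. Let $\cS_E$ be the class of coloured structures $C$ such that
\begin{enumerate}
\item the substructure on the points with positions outside $E$ lies in $\cS$;
\item applying $\pi$ to the colours of this substructure turns $C$ into a member of $\cT$.
\end{enumerate}
Since $\pi$ keeps blank faces blank, a face that is irreducible after the second operation was irreducible before it. Both conditions can therefore be tested on the irreducible faces of $C$, so $\cS_E$ is free.

We have $\cS_\emptyset=\cS$ and $\cS_P=\cT$. For $i\notin E$, applying $\pi$ to the faces that meet position $i$ and avoid $E$ is an $i$--elementary recolouring $\cS_E\to\cS_{E\cup\{i\}}$. Adding the positions one by one writes $\pi$ as a composition of such maps. By Lemma \ref{lem:compose} and Proposition \ref{prop:hrushovski}, we may assume that $\pi$ is $i$--elementary.

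\medskip
\emph{Step 2: passing to links.} Let $(Y,X)$ be an extension, and take $(Y,X^\circ)$ from Lemma \ref{lem:away}. For each colour $s$ of a one--point member of $\cS$ in position $i$, define a labelling of $\cT^{\pi s}$ by
\[
\widetilde Y_B=\big(Y_B,\,Y_{B\cup\{a\}},\,X^\circ_B\big),
\]
where $a$ is the point in position $i$. Define a labelling of $\cS^s$ by
\[
(\widetilde Y_B,\widetilde X_B)=\Big(\big(Y_B,\,Y_{B\cup\{a\}},\,X_B\big),\ X_{B\cup\{a\}}\Big).
\]
Property $(*)$ says that the second labelling is an extension of the first. By the induction hypothesis it descends along $\cS^s\to\cT^{\pi s}$.

\medskip
\emph{Step 3: gluing.} Fix $C\in\cT$ and sample $(Y,X^\circ)$ on $C$. A face $B$ that avoids position $i$ has exactly one lift, to which we assign $X^\circ_B$.

Now consider a point $a$ of $C$ in position $i$, and a colour $s$ as above such that $\pi s$ is the colour of $a$. Deleting the other points in position $i$ leaves a member $C_a$ of $\cT^{\pi s}$. The labels already sampled realise $\widetilde Y$ on $C_a$. Take a descent on $C_a$ from Step 2, and sample its variables $Z^D$ from their conditional law given $\widetilde Y$. These variables are indexed exactly by the lifts $D$ of faces through $a$ in which $a$ has colour $s$. We do this conditionally independently for all pairs $(a,s)$.

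Every lift of every face of $C$ has now received one variable. For lifts that avoid position $i$, \eqref{eq:descent} follows from $(*)$. For a lift $D$ of $A\cup\{a\}$ with $a$ in position $i$, the descent in the link says that
\[
\big(Y_B,\ Y_{B\cup\{a\}},\ X^\circ_B,\ Z^{D|(B\cup\{a\})}\big)_{B\subseteq A}
\]
has the law of $(Y_B,Y_{B\cup\{a\}},X_B,X_{B\cup\{a\}})_{B\subseteq A}$ on $D$. This is \eqref{eq:descent}.
\end{proof}

\subsection{Descent for metric spaces}\label{sec:metric}

Metric spaces cannot be amalgamated freely. We instead erase the metric gradually, by raising the smallest distances. The following observation makes this possible.
\begin{itemize}
\item[$(\dagger)$] If all non--zero distances of a metric space are at least $t\geq1$, then raising any collection of distances equal to $t$ to $t+1$ gives a metric.
\end{itemize}
Indeed, no distance decreases, and each raised distance is at most $2t$.

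\begin{lemma}\label{lem:raise}
Let $X$ be a labelling of $\cM_\ell$, where $t=\min\ell<m$. Let $D\in\cM_\ell$ contain points $a,b$ at distance $t$, and let $D'$ be obtained by raising this distance to $t+1$. Then the labels on the faces that do not contain both $a$ and $b$ have the same joint law on $D$ and on $D'$.
\end{lemma}

\begin{proof}
Replace $a$ by copies $a_k$, $k\in\ZZ$, at mutual distance $t+1$, each with the same position as $a$ and the same distances to the other points. This is a metric space because $t+1\leq2t$. Raise $d(a_k,b)$ to $t+1$ for $k\geq1$. By $(\dagger)$, all finite subspaces of the result lie in $\cM_\ell$. Sample $X$ on it.

Let $R=D\setminus\{a,b\}$. Let $\eta_k$ be the labels on $R\cup\{a_k\}$, and let $W$ be the labels on $R\cup\{b\}$. Once $b$ is deleted, all permutations of the $a_k$ are automorphisms, so $(\eta_k)_k$ is exchangeable. The set $R\cup\{a_k,b\}$ is a copy of $D$ for $k\leq0$ and of $D'$ for $k\geq1$. Now apply Lemma \ref{lem:copies}.
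\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:metric}]
Suppose that $\ell(i,j)=t=\min\ell<m$, and let $\ell'$ be obtained by raising $\ell(i,j)$ and $\ell(j,i)$ to $t+1$. By $(\dagger)$, raising all distances $t$ between positions $i$ and $j$ to $t+1$ is a projection $\pi:\cM_\ell\to\cM_{\ell'}$. Finitely many such steps lead from $\ell\equiv1$ to $\ell\equiv m$, and the final class can be identified with $\cO$. By Lemma \ref{lem:compose} and Proposition \ref{prop:hrushovski}, it suffices to show that every labelling $X$ of $\cM_\ell$ descends along $\pi$.

Let $C\in\cM_{\ell'}\subseteq\cM_\ell$ and sample $X$ on $C$. Every face $A$ has the lift $C|A$, to which we assign $X_A$. If $i=j$, there are no other lifts and we are done.

If $i\neq j$, every other lift arises by lowering the distance between two points $a,b$ in positions $i,j$ from $t+1$ to $t$. For each such pair put
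\[
R_{ab}=\big\{c\in C:\ \text{$c$ is not in position $i$ or $j$, and }|d(a,c)-d(b,c)|\leq t\big\}.
\]
Lowering $d(a,b)$ to $t$ on $R_{ab}\cup\{a,b\}$ gives a member $D_{ab}$ of $\cM_\ell$. By the triangle inequality, the lifts in which $d(a,b)$ is lowered are exactly the faces of $D_{ab}$ that contain $a$ and $b$.

By Lemma \ref{lem:raise}, the labels already sampled on the other faces of $D_{ab}$ have the correct joint law for $D_{ab}$. Sample the labels on the faces containing $a$ and $b$ from their conditional law on $D_{ab}$, and assign them to the corresponding lifts. Do this conditionally independently for all pairs $(a,b)$. Every lift is a substructure of $C$ or of some $D_{ab}$, and each of these now carries labels with the law of $X$. Hence \eqref{eq:descent} holds.
\end{proof}

\section{Unique ergodicity}\label{sec:ue}

In this section $M$ and $G$ are as in Theorem \ref{thm:ue}, and $H=\Aut(M,<)$. We represent an invariant measure by a local rule and then feed the output of the rule back into it. Minimality forces the rule to act bijectively on types, and this determines the measure.

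The ordered members of $\cK$ form a Ramsey class, by Ne\v{s}et\v{r}il and R\"odl \cite{NR} in the free case and by Ne\v{s}et\v{r}il \cite{Nes} for metric spaces. By the theorem of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, this means that every $H$--flow has a fixed point. We use only this consequence.

Consider the space of all linearly ordered structures on the set $M$ whose finite substructures are ordered members of $\cK$. It is compact and metrisable, since each $\cK_n$ is finite, and $\Sym(M)$ acts on it continuously. Let $x_0$ be the point $(M,<)$, and fix a minimal subflow $\cX$ of $\overline{Gx_0}$. The following lemma is standard, compare \cite{AKL,KPT}.

\begin{lemma}\label{lem:universal}
Every minimal $G$--flow $\cY$ is a factor of $\cX$, and every invariant probability measure on $\cY$ is the image of one on $\cX$.
\end{lemma}

\begin{proof}
Let $y\in\cY$ be fixed by $H$. Suppose that $gx_0$ and $g'x_0$ agree on a finite set $A$. By homogeneity there is $h\in H$ that agrees with $g'^{-1}g$ on $g^{-1}A$. Then $v=g'hg^{-1}$ fixes $A$ pointwise, and $g'y=vgy$. Since $\cY$ is compact, it follows that $gx_0\mapsto gy$ is well defined and uniformly continuous. It extends to an equivariant map $\overline{Gx_0}\to\cY$, whose restriction to $\cX$ is onto by minimality.

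The preimages of an invariant measure on $\cY$ form a non--empty, compact, convex, $G$--invariant set of measures on $\cX$. By amenability this set contains a fixed point.
\end{proof}

We identify $\cK_k$ with the set of isomorphism types of ordered $k$--point structures. For finite $A\subset M$ put
\[
\cA(A)=\{\text{type of }x|A:\ x\in\cX\},\qquad \cA_k=\bigcup_{|A|=k}\cA(A).
\]
Let $\mu$ be a $G$--invariant probability measure on $\cX$, and let $x$ have law $\mu$. The types of tuples in $x$ form an invariant array over $(M,<)$. Apply Theorem \ref{thm:main} and run the resulting rule on $\NN$, with independent uniform variables $(U_J)_J$. For each finite $I\subset\NN$ and $\tau\in\cK_I$ we obtain a random ordered structure $F(\tau)$ on $I$, whose order need not be that of $\NN$. It has the following properties.
\begin{enumerate}
\item $F(\tau)$ is a function of $\tau$ and $(U_J)_{J\subseteq I}$. After the increasing identification of $I$ with $[|I|]$, this function depends only on $|I|$.
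\item If $e$ is an increasing embedding of $\tau$ into $x_0$, then $F(\tau)$ has the law of the pullback of $x$ under $e$.
\item Almost surely $F(\tau)|J=F(\tau|J)$ for all $\tau$ and $J\subseteq I$.
\end{enumerate}

\begin{lemma}\label{lem:order}
Almost surely there is a linear order $\prec$ on $\NN$ such that every $F(\tau)$ is ordered by $\prec$.
\end{lemma}

\begin{proof}
Let $o_I\in\cK_I$ be the structure with no relations between distinct points, or with all distances equal to $m$ if $\Delta=[m]$. It is unique because $|\cK_1|=1$. The orders of the structures $F(o_I)$ are compatible and define $\prec$.

Fix $\sigma\in\cK_2$. Call a pair $J\subset\NN$ \emph{bad} if $F$ orders it differently from $\prec$ when $\sigma$ is placed on $J$. All pairs are bad with the same probability $p$. For $J\subseteq[n]$, replacing $o_{[n]}|J$ by $\sigma$ gives a member $\tau$ of $\cK_n$. If $J$ is bad, the order of $F(\tau)$ differs from $\prec$ on $J$ and on no other pair. This forces the two points of $J$ to be neighbours in $([n],\prec)$.

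Hence $p\binom n2\leq n-1$ for all $n$, and $p=0$. Since an order is determined by its pairs, the lemma follows.
\end{proof}

This count resembles the count of cherries in \cite{EGW,Gel}.

For a $k$--set $I\subset\NN$, define a random map $\phi_I:\cK_k\to\cK_k$ by placing a type on $I$ and taking the type of the output of $F$. Its law depends only on $k$. Let $A\subset M$ be a $k$--set and $\tau\in\cA(A)$. Since $\cX\subseteq\overline{Gx_0}$, $\tau$ is the type of $x_0|gA$ for some $g\in G$. Property 2 and the $G$--invariance of $\mu$ give
\begin{equation}\label{eq:rows}
\phi_I(\tau)\overset{d}{=}\text{type of }x|A\qquad\text{for every }\tau\in\cA(A).
\end{equation}
In particular, $\phi_I$ almost surely maps each $\cA(A)$, and hence $\cA_k$, into itself.

\begin{lemma}\label{lem:bijective}
Almost surely $\phi_I$ is injective on $\cA_k$.
\end{lemma}

\begin{proof}
The points of $\cX$ that omit a given type in $\cA_k$ form a closed, invariant, proper subset, which is empty by minimality. By compactness there is a finite $B\subset M$ such that every member of $\cA(B)$ contains every type in $\cA_k$. By Ramsey's theorem, choose $n$ such that every colouring of the $k$--subsets of $[n]$ with $|\cA_k|$ colours is constant on the $k$--subsets of some set of size $|B|$.

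Suppose that injectivity fails with probability $q>0$. Apply the rule $r$ times on $[n]$, with fresh uniform variables in each round, and after each round relabel the points by their $\prec$--rank. By Lemma \ref{lem:order}, the relabelling does not depend on the input structure. Each subset $I\subseteq[n]$ thus follows a trajectory $I=I_0,I_1,\ldots,I_r$, and the type placed on it is transformed by
\[
\Phi_I=\phi^{(r)}_{I_{r-1}}\circ\cdots\circ\phi^{(1)}_{I_0}.
\]
If $|I|=k$, each factor fails to be injective on $\cA_k$ with conditional probability $q$, given the earlier rounds. Choose $r$ with $\binom nk(1-q)^r<1$. There is then a realisation, with all the almost sure properties above, in which no $\Phi_I$ with $|I|=k$ is injective on $\cA_k$.

Colour each $k$--set $I$ by a type in $\cA_k\setminus\Phi_I(\cA_k)$. Let $J$ be a set of size $|B|$ whose $k$--subsets all have the same colour $\sigma$, and place some $\tau\in\cA(B)$ on $J$. Then $\Phi_J(\tau)\in\cA(B)$. By property 3, its $k$--point substructures have the types $\Phi_I(\tau|I)$ for $I\subseteq J$, and none of these is $\sigma$. This contradicts the choice of $B$.
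\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ue}]
By Lemma \ref{lem:universal} it suffices to show that $\mu$ is unique. Fix a $k$--set $A\subset M$. By Lemma \ref{lem:bijective}, $\phi_{[k]}$ almost surely permutes $\cA(A)$. So for each $\sigma\in\cA(A)$, using \eqref{eq:rows},
\[
1=\sum_{\tau\in\cA(A)}\mathbb P\big(\phi_{[k]}(\tau)=\sigma\big)=|\cA(A)|\cdot\mu\big(x|A\text{ has type }\sigma\big).
\]
Thus the type of $x|A$ is uniform on $\cA(A)$.

Every restriction to $A$ of a point of $\cX$ has the form $(gx_0)|A$ with $g\in G$. If two such restrictions are isomorphic, then by homogeneity of $x_0$ an element of $G$ maps one to the other, so they have the same probability under $\mu$. The law of $x|A$ is therefore determined by $\cX$. As $A$ was arbitrary, so is $\mu$.
\end{proof}

\section{Appendix: proof of Proposition \ref{prop:hrushovski}}\label{sec:appendix}

We use two published results. A \emph{Gaifman clique} in a structure is a set of points any two of which occur together in a tuple of some relation.

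\begin{theorem}[Hodkinson and Otto \cite{HO}]\label{thm:ho}
Every finite structure $C$ in a finite relational language is a substructure of a finite structure $C'$ such that every partial automorphism of $C$ extends to an automorphism of $C'$, and every Gaifman clique of $C'$ is mapped into $C$ by some automorphism of $C'$.
\end{theorem}

\begin{theorem}[Solecki \cite{Sol}]\label{thm:solecki}
Every finite metric space $C$ is a subspace of a finite metric space $C'$ such that every partial isometry of $C$ extends to an isometry of $C'$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:hrushovski}]
Let $\cT$ be free. The disjoint union of two members, with all new faces blank, is a member. Given $C\in\cT$, take $C'$ from Theorem \ref{thm:ho}, with the positions among the unary relations. Single points and tuples in a relation are Gaifman cliques, so they can be moved into $C$. Hence each point of $C'$ has exactly one position and one colour, relations hold only on faces, and no face has two colours. So $C'$ is a coloured structure. Its irreducible faces are Gaifman cliques as well, hence isomorphic to faces of $C$. Thus $C'\in\cT$.

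Now consider $\cM_\ell$ and put $t=\min\ell$. The disjoint union of two members, with all new distances equal to $m$, is a member. Given $C\in\cM_\ell$, add points $p_i$, $i\in P$, at mutual distance $m$. Put $d(p_i,v)=m$ if $v\in C$ has position $i$, and $d(p_i,v)=m+1$ otherwise. This is a metric, and every partial automorphism of $C$ extends to a partial isometry that fixes all $p_i$.

Apply Theorem \ref{thm:solecki} to this space. Let $\Gamma$ be the group of those isometries of the resulting finite space that fix all $p_i$, and let $C'=\bigcup_{\gamma\in\Gamma}\gamma C$. Each point of $C'$ is at distance $m$ from exactly one $p_i$. This defines positions on $C'$, and $\Gamma$ preserves them.

Join two points of $C'$ by an edge, of length equal to their distance, if they lie in a common translate $\gamma C$. Let $d'$ be the minimum of $m$ and the path distance in this graph. Then $d'$ is an integer--valued, $\Gamma$--invariant metric. By the triangle inequality it agrees with $d$ on each translate of $C$. Every other pair of distinct points has $d'\geq\min(m,2t)\geq\max\ell$. Hence $(C',d')\in\cM_\ell$, and every partial automorphism of $C$ extends to an automorphism of it.
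\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} N.~Ackerman. Representations of $\mathrm{Aut}(M)$--invariant measures. arXiv:1509.06170.

\bibitem{Ald} D.~Aldous. Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.} 11 (1981), 581--598.

\bibitem{AKL} O.~Angel, A.~S.~Kechris and R.~Lyons. Random orderings and unique ergodicity of automorphism groups. \emph{J. Eur. Math. Soc.} 16 (2014), 2059--2095.

\bibitem{BJJ} R.~Barritault, C.~Jahel and M.~Joseph. Unitary representations of the isometry groups of Urysohn spaces. Preprint, 2024.

\bibitem{BJM} S.~Braunfeld, C.~Jahel and P.~Marimon. When invariance implies exchangeability (and applications to invariant Keisler measures). Preprint, 2024.

\bibitem{CT} H.~Crane and H.~Towsner. Relatively exchangeable structures. \emph{J. Symb. Log.} 83 (2018), 416--442.

\bibitem{EGW} S.~N.~Evans, R.~Gr\"ubel and A.~Wakolbinger. Doob--Martin boundary of R\'emy's tree growth chain. \emph{Ann. Probab.} 45 (2017), 225--277.

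\bibitem{Gel} D.~Geldbach. Continuum asymptotics for tree growth models with uniform backward dynamics. arXiv:2309.04336.

\bibitem{HO} I.~Hodkinson and M.~Otto. Finite conformal hypergraph covers and Gaifman cliques in finite structures. \emph{Bull. Symbolic Logic} 9 (2003), 387--405.

\bibitem{Hoo} D.~N.~Hoover. Relations on probability spaces and arrays of random variables. Preprint, Institute for Advanced Study, 1979.

\bibitem{Jah} C.~Jahel. \emph{Some progress on the unique ergodicity problem.} PhD thesis, Universit\'e Claude Bernard Lyon 1, 2021.

\bibitem{JT} C.~Jahel and T.~Tsankov. Invariant measures on products and on the space of linear orders. \emph{J. \'Ec. polytech. Math.} 9 (2022), 155--176.

\bibitem{Kal} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles.} Springer, 2005.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov and S.~Todor\v{c}evi\'c. Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15 (2005), 106--189.

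\bibitem{KR} A.~S.~Kechris and C.~Rosendal. Turbulence, amalgamation, and generic automorphisms of homogeneous structures. \emph{Proc. Lond. Math. Soc.} 94 (2007), 302--350.

\bibitem{Nes} J.~Ne\v{s}et\v{r}il. Metric spaces are Ramsey. \emph{European J. Combin.} 28 (2007), 457--468.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of finite relational and set systems. \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

\bibitem{Sol} S.~Solecki. Extending partial isometries. \emph{Israel J. Math.} 150 (2005), 315--331.

\end{thebibliography}

\end{document}
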